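\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Van der Pol Oscillator with Arbitrarily Excited Nonlinearity: Global Locking, Extreme Amplitudes and Hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a weakly nonlinear Van der Pol oscillator whose damping term is multiplied by a $2\pi$-periodic function. For every positive excitation off an explicit astroid, we prove that all solutions become periodic. There is one stable oscillation outside the astroid and there are two inside it. Positivity cannot be relaxed, since an arbitrarily small negative part can produce an attracting torus. We also find the deepest anti-resonance for each bandwidth of a positive excitation. The known saturation value $\sqrt2$ is the first term of a sequence that decreases to the optimal bound $1$. Finally, we show that a single such oscillator is a switch with memory.
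\end{abstract}
\maketitle

A self-sustained oscillator selects its amplitude by balancing the energy gained in one part of its cycle against the energy lost in another. A periodic modulation of the damping changes the weights in this balance, and it also shifts the phase at which the oscillator meets those weights. The simplest model of the two effects is
\begin{equation}
\ddot x+\e p(t)(x^2-1)\dot x+x=0,\qquad 0<\e\ll1,\label{penvo}
\end{equation}
with $p$ continuous and $2\pi$-periodic. For $p=1$ the amplitude is $2$.

Chakraborty and Sarkar \cite{CS} introduced Eq.~(\ref{penvo}) under the name penvo and treated $p=1+\gamma\cos\Omega t$ by harmonic balance and numerics. At $\Omega=4$ they found a resonance of amplitude $\sqrt{8/(2-|\gamma|)}$. At $\Omega=2$ they found an anti-resonance of amplitude $\sqrt{4-2|\gamma|}$, which saturates at $\sqrt2$. They observed that only the mean and the second and fourth harmonics of a general $p$ matter at leading order. They did not carry out the general analysis, and reported no new behaviour from mixing harmonics. Later work kept the single cosine and added delay or damping of higher degree \cite{SCG,SPG}. Those extended models show coexisting stable oscillations and slowly modulated amplitudes. All these studies rest on formal flow equations, linear stability and simulation.

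Here we treat general waveforms and prove statements about Eq.~(\ref{penvo}) itself. Let $\av{\cdot}$ denote the mean over a period, and put $p_k=\av{pe^{-ikt}}$. By a \emph{state} we mean a pair $\pm u$ of nonzero hyperbolic fixed points of the averaged flow, Eq.~(\ref{flow}) below. For small $\e$, a state continues to a pair of $2\pi$-periodic solutions $\pm r\cos(t+\phi)+O(\e)$ of the same stability type. We call $r$ its amplitude.

We first state the four main results.

(I) \emph{For every $p$ there are at most four states, and at most two are stable. If $p_0\ge0$, every stable state has $r>1$.} The states and their stability are given by Eqs.~(\ref{D})--(\ref{det}).

For the second result, let $p>0$ and scale $\e$ so that $p_0=1$. Shift time so that $p_4-p_2^2$ is real and nonnegative, and define
\begin{gather}
p_2=a-ib,\quad \kappa=p_4-p_2^2,\quad \mu=1-a^2-b^2,\label{par}\\
\Delta=(2\kappa)^{2/3}-|a(\mu-\kappa)|^{2/3}-|b(\mu+\kappa)|^{2/3}.\label{astroid}
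\end{gather}

(II) \emph{If $p>0$ and $\Delta\ne0$, there is $\e_0(p)>0$ such that, for $0<\e<\e_0$, every solution of Eq.~(\ref{penvo}) converges to a $2\pi$-periodic solution. The nonzero periodic solutions are exactly those of one stable state and one saddle if $\Delta<0$, and of two stable states and two saddles if $\Delta>0$. Almost every initial condition leads to a stable state.}

(III) \emph{Let $p$ range over the positive trigonometric polynomials of degree at most $n$, where $n\ge2$, and put $M=\lfloor n/2\rfloor+3$. The anti-resonant amplitudes ($r<2$) of stable states fill exactly the interval}
\begin{equation}
\sec(\pi/M)<r<2.\label{low}
\end{equation}
\emph{For odd $M$, the resonant ones ($r>2$) fill exactly}
\begin{equation}
2<r<\csc(\pi/2M).\label{high}
\end{equation}

The value $\sqrt2$ is thus the case $n=2$. For $n=4$ the two limits are $\sqrt5-1$ and $\sqrt5+1$, whereas a positive single-cosine excitation stays between $\sqrt2$ and $2\sqrt2$. Letting $n\to\infty$ shows that the bound $1$ in (I) is optimal.

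(IV) \emph{For every $\eta>0$ there is a trigonometric polynomial $p$, with $p_0=1$ and $p>-\eta$, for which Eq.~(\ref{penvo}) has an attracting invariant torus for all small $\e$. The amplitude on this torus is permanently modulated.}

To prove these results we use averaging \cite{SVM}. Set $x=r\cos\chi$ and $\dot x=-r\sin\chi$, with $\chi=t+\phi$. Then, exactly,
\begin{subequations}\label{exact}
\begin{align}
\dot r&=\e p\,(1-x^2)\,r\sin^2\chi,\\
\dot\phi&=\e p\,(1-x^2)\sin\chi\cos\chi.
\end{align}
\end{subequations}
In the Van der Pol plane $u=(r\cos\phi,r\sin\phi)$, the period map is
\begin{equation}
P_\e(u)=u+2\pi\e V(u)+O(\e^2)\label{map}
\end{equation}
in the $C^1$ sense on bounded sets, where $V$ is the averaged vector field. The continuation of states follows from the implicit function theorem.

We use the variables $s=r^2/4$, $\theta=2\phi$ and $\tau=\e t$. A point of the cylinder $s>0$, $\theta$ mod $2\pi$, then stands for a pair $\pm u$. With primes denoting $d/d\theta$, the average of Eqs.~(\ref{exact}) is
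\begin{equation}
\frac{ds}{d\tau}=s(A-sB),\qquad \frac{d\theta}{d\tau}=A'-sG,\label{flow}
\end{equation}
where $G=2A'+B'/2$ and
\begin{align*}
A&=\av{p\,[1-\cos(2t+\theta)]}=p_0-\mathrm{Re}(p_2e^{-i\theta}),\\
B&=\av{p\,[1-\cos(4t+2\theta)]}=p_0-\mathrm{Re}(p_4e^{-2i\theta}).
\end{align*}

Consider first an arbitrary $p$. A fixed point satisfies $A=sB$ and $A'=sG$, so its phase is a zero of $D=AG-A'B$. The third harmonic cancels in this expression, leaving
\begin{equation}
D=\mathrm{Im}\big[(p_2^2-p_0p_4)e^{-2i\theta}+(\bar p_2p_4-p_0p_2)e^{-i\theta}\big].\label{D}
\end{equation}
Since $A''=p_0-A$ and $B''=4(p_0-B)$, the Jacobian at a fixed point is
\begin{align}
J&=\begin{pmatrix}-sB&s(A'-sB')\\-G&A''-sG'\end{pmatrix}\nonumber\\
&=\begin{pmatrix}-A&(4s-1)sA'\\-A'/s&(1-4s)p_0+(1+2s)A\end{pmatrix}.\label{J}
\end{align}
Hence
\begin{equation}
\det J=sD',\qquad \mathrm{tr}\,J=(1-4s)p_0+2sA.\label{det}
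\end{equation}
At a hyperbolic point, $B$ and $G$ do not both vanish, so the phase determines $s=(A+iA')/(B+iG)$. Distinct states therefore lie over distinct simple zeros of $D$. There are at most four such zeros, and $D'>0$ at no more than two.

Suppose now that $p_0\ge0$ and that a stable state has $s\le1/4$. Then $J_{12}J_{21}=(1-4s)A'^2\ge0$, so stability forces both diagonal entries to be negative. But $J_{11}<0$ means $A>0$, which gives $J_{22}>0$. This contradiction proves (I).

We turn to positive excitations. The proof of (II) has three steps: we count the fixed points, exclude closed curves of the averaged flow, and return to Eq.~(\ref{penvo}). In the notation (\ref{par}), put
\[
h=a\cos\theta-b\sin\theta,\qquad q=2s(1+h).
\]
Then $A=1-h$ and $A'=a\sin\theta+b\cos\theta$, while
\begin{subequations}\label{BG}
\begin{align}
B&=2(1+h)A-\mu-\kappa\cos2\theta,\\
G&=2(1+h)A'+\kappa\sin2\theta.
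\end{align}
\end{subequations}
The flow becomes
\begin{subequations}\label{flow2}
\begin{align}
d\ln s/d\tau&=A(1-q)+s(\mu+\kappa\cos2\theta),\label{flow2a}\\
d\theta/d\tau&=A'(1-q)-s\kappa\sin2\theta.\label{flow2b}
\end{align}
\end{subequations}
We shall need two forms of $D$:
\begin{subequations}
\begin{align}
D&=\kappa A\sin2\theta+(\mu+\kappa\cos2\theta)A'\label{Da}\\
&=\kappa\sin2\theta+\Lambda,\qquad \Lambda=X\sin\theta+Y\cos\theta,\label{Db}
\end{align}
\end{subequations}
where $X=a(\mu-\kappa)$ and $Y=b(\mu+\kappa)$. These identities hold whenever $p_0=1$. The substitutions $\theta\to\theta+\pi$ and $\theta\to-\theta$ allow us to take $a,b\ge0$.

Positivity of $p$ gives $A,B>0$. Moreover, the variance of $\cos(2t+\theta)$ under the probability density $p/2\pi$ equals $(\mu+\kappa\cos2\theta)/2$. It is positive for every $\theta$, so
\begin{equation}
\mu>\kappa\ge0.\label{pos}
\end{equation}
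The origin of the Van der Pol plane has eigenvalues $(1\pm|p_2|)/2$ and is therefore a source. Every zero of $D$ gives a fixed point $s=A/B$, at which Eqs.~(\ref{det}) and (\ref{flow2a}) yield
\begin{equation}
\mathrm{tr}\,J=1-q=-s(\mu+\kappa\cos2\theta)/A.\label{trace}
\end{equation}
This is negative. A simple zero of $D$ is thus a sink if $D'>0$ and a saddle if $D'<0$.

For $X,Y,\kappa>0$, the equation $D=0$ reads
\[
X/\cos\theta+Y/\sin\theta=-2\kappa.
\]
The left side is positive in the first quadrant. In each of the second and fourth quadrants it runs through all real values with nonzero derivative. In the third it has negative second derivative, tends to $-\infty$ at both ends, and has maximum $-(X^{2/3}+Y^{2/3})^{3/2}$. Hence $D$ has two zeros if $\Delta<0$ and four if $\Delta>0$, all simple. If $XY\kappa=0$, then $D$ factorizes or is a sinusoid, and the count is the same. Sinks and saddles alternate.

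The same algebraic condition gives the astroid of the Stoner--Wohlfarth magnet \cite{SW}. As a check, $p=1+\gamma\cos2t$ has $X=0$, $Y=|\gamma|/2$ and $\kappa=\gamma^2/4$. It meets the astroid at $|\gamma|=1$, the threshold found in Ref.~\cite{CS}.

The second step is to show that, for $\Delta\ne0$, the flow has no periodic orbit and no cycle of connecting orbits. If it had one, there would be a simple closed invariant curve $\Gamma$ on the cylinder, oriented by the flow, whose fixed points are all saddles.

Call a set $\theta=\text{const}$ a line. On a line where $A'=0$, Eq.~(\ref{flow2b}) shows that $d\theta/d\tau$ vanishes either nowhere or identically. In the latter case the line consists of the fixed point $s=A/B$ and two orbits that reach it from $s=0$ and $s=\infty$. If this point is a saddle, the line is its entire stable manifold. So $\Gamma$ meets no such invariant line.

Suppose first that $\Gamma$ winds around the cylinder. It then meets every line. Hence $a,b,\kappa>0$, because otherwise $A'$ and $\kappa\sin2\theta$ have a common zero. Write $A'=|p_2|\sin(\theta+\theta_0)$, with $0<\theta_0<\pi/2$. On $\theta=-\theta_0$ we have $d\theta/d\tau=s\kappa\sin2\theta_0>0$, so $\Gamma$ winds in the positive direction.

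It follows that an arc of $\Gamma$ crosses the strip $-\pi/2\le\theta\le0$ from left to right. On the left edge $d\theta/d\tau=-a(1-q)$, and on the right edge $d\theta/d\tau=b(1-q)$. The arc therefore starts with $q\ge1$ and ends with $q\le1$. However, Eqs.~(\ref{flow2}) and the identity $h\cos\theta+A'\sin\theta=a$ give, on $q=1$,
\[
\frac{dq}{d\tau}=2s^2\big[(\mu-\kappa)(1+h)+2\kappa\cos\theta\,(a+\cos\theta)\big].
\]
By (\ref{pos}) this is positive throughout the strip. Thus $q>1$ at every point of the arc after the first, a contradiction.

Suppose next that $\Gamma$ does not wind, and let $I=[\theta_1,\theta_2]$ be its range of phases. Each line over $I$ contains a zero of $d\theta/d\tau$, since a closed curve cannot meet a line that is crossed transversally in one direction only. None of these lines is invariant, so $A'\ne0$ and $G\ne0$ on $I$.

Wherever $G\neq0$ we can make a change of variables familiar from predator--prey models \cite{KF}:
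\begin{gather*}
E=\exp\int\frac BG\,d\theta,\qquad v=\ln\frac sE,\\
F=\frac{A'}{GE},\qquad W=\frac1{G^2E}>0.
\end{gather*}
In the new time defined by $d\sigma=GE\,d\tau$, the flow is
\begin{equation}
\frac{d\theta}{d\sigma}=F(\theta)-e^v,\qquad \frac{dv}{d\sigma}=WD.\label{lienard}
\end{equation}
Using $A''=1-A$, $G'=2(1+h)-2B$ and Eqs.~(\ref{BG}), we find its divergence to be
\begin{align}
F'&=W\,(A''G-A'G'-A'B)\nonumber\\
&=W\,(\kappa\sin2\theta-D)=-W\Lambda.\label{div}
\end{align}
By Green's theorem, $\Gamma$ cannot exist if $\Lambda$ has no zero in the interior of $I$. We now show that it has none.

Put $\vartheta=\theta$ if $A'>0$ on $I$, and $\vartheta=\theta-\pi$ if $A'<0$. We may then assume $-\theta_0<\vartheta<\pi-\theta_0$, where now $0\le\theta_0\le\pi/2$. For $\vartheta\le\pi/2$,
\[
\Lambda\,\mathrm{sgn}A'=(\mu-\kappa)|A'|+2\kappa b\cos\vartheta>0.
\]
There remains the case in which $\vartheta>\pi/2$ at the right end of $I$, so that $\sin2\theta_2<0$. A rightmost point of $\Gamma$ is either a fixed point, where $D=0$, or a turning point, where $d^2\theta/d\tau^2=-sD\le0$. In both cases $D(\theta_2)\ge0$. Equation~(\ref{Da}) then forces $A'>0$, and Eq.~(\ref{Db}) gives $\Lambda(\theta_2)\ge0$. The sinusoid $\Lambda$ is positive at $\pi/2$ and nonnegative at $\theta_2<\pi$, so it is positive between them. This excludes $\Gamma$.

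The third step must cover unbounded amplitudes and infinite times, which averaging alone does not reach. Let $p_-$ and $p_+$ be the minimum and maximum of $p$. Choose $L>1$ such that
\[
c_0=p_-\int_1^L(x^2-1)\,dx-\tfrac43p_+>0.
\]
While $r\ge2L$ and $|x|\le L$, we have $1/2\le|\dot x|/r\le1$. Thus $x$ is monotone there, and
\[
dr=\e p\,(1-x^2)\,\frac{|\dot x|}{r}\,|dx|.
\]
A complete passage through $|x|\le L$ lowers $r$ by at least $\e c_0$. An incomplete passage raises it by at most $4\e p_+/3$. For $|x|\ge L$, $r$ does not increase. A time interval with $r\ge2L$ contains at most two incomplete passages, so $r$ gains less than $3\e p_+$ during it.

Such an interval cannot be infinite. If it were, there would be only finitely many passages, and eventually, say, $x\ge L$ with $r$ bounded. Then $\ddot x=-k(t)\dot x-x$ with $0\le k\le k_0$, so $\ddot x\le-L/2$ whenever $\dot x\ge-L/(2k_0)$. This drives $x$ to $-\infty$, which is absurd. For $\e\le1$, every solution therefore ends up in the fixed disc $r\le2L+3p_+$.

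Inside the disc we use chain recurrence, as is done for stochastic approximations \cite{B}. A compact invariant set is \emph{internally chain transitive} if any two of its points can be joined within it by arbitrarily long orbit segments separated by arbitrarily small jumps. Bena\"im and Hirsch \cite{BH,B} proved the following for planar flows with isolated fixed points: each point of such a set is fixed, periodic, or on a cycle of connecting orbits. By the second step, any such set of our flow is a single fixed point.

Take any sequence $\e_j\to0$ and any $\omega$-limit sets $\Sigma_j$ of $P_{\e_j}$. A subsequence converges in the Hausdorff metric to a compact set $\Sigma$. By Eq.~(\ref{map}), the iterates of $P_{\e_j}$ approximate the averaged flow uniformly over bounded intervals of $\tau$, so $\Sigma$ is invariant under that flow.

For large $j$, the orbit generating $\Sigma_j$ eventually stays near $\Sigma$ and returns indefinitely near each of its points. Given $T>0$, cut a stretch of this orbit between two such visits into pieces of slow duration between $T$ and $2T$. Replacing the cut points by nearby points of $\Sigma$ gives a chain whose jumps tend to zero as $j\to\infty$. So $\Sigma$ is internally chain transitive, and hence a single fixed point. Consequently, given any small balls around the fixed points, every $\omega$-limit set of $P_\e$ lies inside one of them once $\e$ is small.

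Let $J_0$ be the linearization of $V$ at the centre of such a ball, and $u_\e$ the nearby fixed point of $P_\e$. By hyperbolicity there is a symmetric matrix $S$ with $SJ_0+J_0^TS$ positive definite. Put $Q(u)=(u-u_\e)^TS(u-u_\e)$. On a small ball independent of $\e$, Eq.~(\ref{map}) gives
\[
Q(P_\e(u))-Q(u)\ge c_1\e\,|u-u_\e|^2,\qquad c_1>0.
\]
Summing this inequality shows that an orbit which stays in the ball converges to $u_\e$. Finally, $P_\e$ is a diffeomorphism onto its image, so the stable sets of the source and the saddles have zero area. This proves (II).

The bounds in (III) come from a quadrature argument of the kind used in Chebyshev's extremal problems \cite{Sz}. The additional task is to approach them with stable states. Shift time so that a given state has $\phi=0$. The condition $A=sB$ becomes
\[
\av{p(t)\sin^2t\,(1-r^2\cos^2t)}=0.
\]
The integrand has degree at most $n+4<2M$, so its mean equals its average over the $2M$ nodes $t_l=l\pi/M$. Hence $1/r^2$ is an average, with positive weights, of the numbers $\cos^2t_l$ with $0<l<M$. These are not all equal. The largest is $\cos^2(\pi/M)$, and for odd $M$ the smallest is $\sin^2(\pi/2M)$. This gives the outer bounds in (\ref{low}) and (\ref{high}).

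To fill the intervals, take $j=1$, or $j=(M-1)/2$ for odd $M$. Define
\begin{equation}
K(t)=C\left[\frac{\sin Mt}{\sin t\,(\cos^2t-\cos^2t_j)}\right]^2,\qquad C>0.\label{K}
\end{equation}
This is an even, nonnegative trigonometric polynomial of degree $2M-6\le n$. It vanishes at all nodes except $0$ and $\pm t_j$ (mod $\pi$). At these, $K(\pm t_j)=s_jK(0)$, where $s_j=\frac14\sec^2t_j\ne1$. For $p=K$ and a suitable $C$, the quadrature gives at $\theta=0$
\[
p_0=1+2s_j,\quad A=4s_j-1,\quad B=(4s_j-1)/s_j.
\]
Now take $p=K+\delta$ with $\delta>0$, which adds $\delta$ to each of these three numbers. Since $p$ is even, $A'(0)=G(0)=0$. There is thus a fixed point at $\theta=0$, $s=A/B$, with diagonal Jacobian. We have $J_{11}=-A<0$ and
\[
BJ_{22}=p_0(B-4A)+A(B+2A)=-\frac{2\delta(s_j-1)^2}{s_j}<0.
\]
The state is therefore stable for every $\delta>0$. As $\delta$ runs from $0$ to $\infty$, its amplitude moves continuously from $\sec t_j$ to $2$. This proves (III). For $n=4$ the limiting waveforms are $[\cos2t+\cos(\pi/5)]^2$ for anti-resonance and $[\cos2t-\cos(2\pi/5)]^2$ for resonance.

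We next let $p$ change sign, keeping $p_0=1$, so that (\ref{pos}) may fail. Fix $a=1/4$ and $b>\sqrt{15}/4$. Then $\mu<0$, and we put $\kappa=-\mu+\nu$ with $\nu$ small. At $\nu=0$,
\[
D=2\kappa\sin\theta\,(\cos\theta-a),\qquad \Lambda=-2a\kappa\sin\theta.
\]
There is a fixed point at $\theta=0$, $s=1/(2+2a)$, where $B=2(1-a^2)$, $G=2b(1+a)$ and $\det J>0$. By Eq.~(\ref{trace}), its continuation has trace $-\nu/(2-2a^2)+O(\nu^2)$. A complex pair of eigenvalues thus crosses the imaginary axis at $\nu=0$.

We decide the stability at $\nu=0$ by applying Filippov's comparison method \cite{Z} to Eqs.~(\ref{lienard}). At $\theta=0$,
\[
\frac{W'}{W}=-\frac{2G'+B}{G}=\frac{1-3a}{b}>0.
\]
Let $Z(\theta)=\int_0^\theta WD\,d\theta$. Near $0$, $D$ is odd and $W$ is increasing. So for small $z>0$, the two roots $\theta_-<0<\theta_+$ of $Z=z$ satisfy $\theta_+<|\theta_-|$. Put $F_\pm(z)=F(\theta_\pm)$. By Eq.~(\ref{div}),
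\[
\frac{dF_\pm}{dz}=\frac{a}{\cos\theta_\pm-a}.
\]
Hence $F_\pm$ are Lipschitz, and $F_+<F_-$ for small $z>0$.

A nearby orbit rises from $v_0$ to $v_1$ in $\theta>0$, and then falls to $v_2$ in $\theta<0$. Its two halves are graphs $z_\pm(v)$ satisfying
\[
dz_\pm/dv=F_\pm(z_\pm)-e^v,\qquad z_\pm(v_1)=0.
\]
Comparing them backwards from $v_1$ gives $z_-<z_+$, and so $v_2>v_0$. The orbit spirals inwards.

Write the return map around the focus as $\xi\mapsto\xi[1+R(\xi,\nu)]$, with $R$ analytic. We have shown that $R(0,0)=0$, that $\partial_\nu R(0,0)<0$, and that $R(\xi,0)<0$ for small $\xi>0$. The zeros of $R$ therefore form an analytic curve $\nu(\xi)=-c_2\xi^m+\cdots$ with $c_2>0$. Along it, $\partial_\xi R=-(\partial_\nu R)\,d\nu/d\xi<0$ for small $\xi>0$. So for small $\nu<0$ the averaged flow has a hyperbolic attracting limit cycle, on which $s$ is not constant. For a smooth periodic system, such a cycle of the planar averaged flow yields a nearby attracting invariant torus for all small $\e$ (Theorem A of Ref.~\cite{PNC}).

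It remains to realize these parameters. As $b\to\sqrt{15}/4$ and $\nu\to0$, the pair $(p_2,p_4)$ tends to $(e^{-2it_0},e^{-4it_0})$ for some $t_0$. The Fej\'er kernels centred at $t_0$ are nonnegative, have mean one, and have coefficients with the same limit. A kernel of high order therefore acquires the required $(p_2,p_4)$ after we add second and fourth harmonics of total size less than $\eta$. This proves (IV).

The bistability in (II) provides a switch. Reference~\cite{CS} built one from two coupled oscillators. One oscillator suffices if we take
\begin{equation}
p=1+\gamma\cos2t+\tfrac13\cos4t,\qquad |\gamma|<\tfrac23.
\end{equation}
Here $p>0$, $\kappa=1/6-\gamma^2/4$ and $D=\sin\theta\,(2\kappa\cos\theta+5\gamma/12)$. Thus $\Delta>0$ exactly when $|\gamma|<1/2$. The stable states are
\begin{align*}
\theta&=0,& r^2&=\tfrac{12}5(2-\gamma),&&\text{for }\gamma>-\tfrac12,\\
\theta&=\pi,& r^2&=\tfrac{12}5(2+\gamma),&&\text{for }\gamma<\tfrac12.
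\end{align*}
By (II), a setting $\gamma>1/2$ brings almost every initial condition to the first state, and a setting $\gamma<-1/2$ brings it to the second. Both remain stable in between, so the switch has memory. At either threshold, the branch that loses stability has amplitude $\sqrt6$ and the surviving branch has amplitude $\sqrt{18/5}$. The jump is from resonance to anti-resonance.

Lastly, Ref.~\cite{CS} suggested that these two responses should occur in other Li\'enard systems, and Refs.~\cite{SCG,SPG} gave examples. Freedom in the waveform gives a general statement. Replace $x^2-1$ by any smooth $f(x)$ that is negative for $|x|<x_0$, is positive for $x>x_0$, and has $f_x(x_0)>0$. \emph{As $p$ ranges over the positive excitations, the amplitudes of stable states fill exactly $(x_0,\infty)$.}

Indeed, the averaged radial equation is $dr/d\tau=-r\av{pf(r\cos\chi)\sin^2\chi}$, and its right side is positive for $0<r\le x_0$. Given $r>x_0$, choose two times in $(0,\pi/2)$ at which $r\cos t$ lies just below and just above $x_0$. Place point masses at these times and at their negatives, with weights such that $\av{pf(r\cos t)\sin^2t}=0$. By symmetry, $\phi=0$ is then a fixed point with diagonal Jacobian. Its radial eigenvalue is $-r\av{pf_x(r\cos t)\cos t\sin^2t}<0$, and its trace is $-\av{pf(r\cos t)}$. A large extra mass at $t=0$ changes neither the fixed point nor the radial eigenvalue, and it makes the other eigenvalue negative. Now replace the masses by narrow Poisson kernels, and adjust the weight of one symmetric pair slightly to restore the balance. This gives a smooth positive $p$ with a stable state of amplitude $r$.

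In summary, the sign of $\Delta$ determines the long-time behaviour of the weakly nonlinear penvo under positive excitation. Coexisting stable oscillations and modulated amplitudes require neither delay nor damping of higher degree. The former occur inside the astroid, and the latter become possible as soon as $p$ may be negative. We have not treated the degenerate set $\Delta=0$, which includes $p_2=p_4=0$ and calls for higher-order averaging. The sharp resonance bound for even $M$ and the number of tori for sign-changing $p$ also remain open.

\end{document}
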